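# Sharp asymptotics for branching with selection and Fréchet-type mutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Krug, Touzo and Mörters proved that a branching process with selection and Fréchet-type mutant fitness satisfies $\log\log X(t)\sim\nu t$ on survival. We remove both logarithms. Under a mild regularity condition, $\log X(t)$ is asymptotic to a deterministic sequence times a random periodic one, $(C_t)$. For power tails, $X(t)\exp(-C_te^{\nu t})$ converges in law. We also prove their conjecture on the empirical fitness profile for the whole Fréchet class, and find a sharp threshold beyond which the predicted age structure fails.

## 1. Introduction

### 1.1 The model

Fix $\beta\in(0,1)$ and put $q=1-\beta$. Let $\mu$ be a probability measure on $(0,\infty)$ whose tail $G(x)=\mu((x,\infty))$ is regularly varying with index $-\alpha<0$.

Generation $0$ is one individual of fixed positive fitness. Each individual has a Poisson number of children, with mean equal to its fitness. A child inherits this fitness with probability $q$. Otherwise it is a mutant, with an independent fitness of law $\mu$. The *multiple mutant model* (MMM) keeps all mutants. The *fittest mutant model* (FMM) keeps only the fittest mutant of each generation. Let $X(t)$ be the size of generation $t$ and $W_t$ its largest mutant fitness, with $W_t=0$ if there is no mutant.

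A *family* consists of a mutant, or the initial individual, and its non-mutated descendants. The *age* of an individual is the number of generations since its family was founded. The *share* of a group is its proportion among the individuals of positive age.

Let $T\ge1$ be the integer with $(T-1)^T/T^{T-1}<\alpha\le T^{T+1}/(T+1)^T$, and set
$$\lambda=\frac T\alpha,\qquad \nu=\nu(\alpha)=\frac{\log\lambda}{T},\qquad \rho_-=\frac{T+1}T,\qquad \rho_+=\frac T{T-1}\in(1,\infty].$$
Then $2\le\rho_-^T\le\lambda<\rho_+^T$. Call $\alpha$ *critical* if $\lambda=\rho_-^T$, that is, if $\alpha\in\{\frac12,\frac89,\frac{81}{64},\dots\}$. By [1, §4.1],
$$\nu(\alpha)=\max_{m\in\mathbb N}\ \frac1m\log\frac m\alpha. \tag{1.1}$$
The maximisers are $T$ and $T+1$ if $\alpha$ is critical, and $T$ alone otherwise. Put $\mathcal M=\{T-1,T,T+1\}\setminus\{0\}$. Every element of $\mathcal M$ exceeds $\alpha$.

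### 1.2 Previous results

The main theorem of Park, Krug, Touzo and Mörters [1] states that in both models
$$t^{-1}\log\log X(t)\to\nu\qquad\text{almost surely on survival.}\tag{1.2}$$
To my knowledge this is the best known result. The sequel [2] treats lighter tails. For infinite-mean Galton–Watson processes, which correspond to the MMM with the excluded value $\beta=1$ and $\alpha<1$, Davies [3] proved convergence of $\alpha^t\log(X(t)+1)$ under an integral condition on the tail.

Section 5 of [1] studies a deterministic recursion that heuristically approximates $\log X(t)$. It shows that its solutions eventually agree with an element of the cone
$$\mathcal K=\{x\in(0,\infty)^{\mathbb Z}:\ x_{t+T}=\lambda x_t,\ \ \rho_-\le x_{t+1}/x_t\le\rho_+\ \text{ for all }t\}.$$
We regard $\mathcal K$ as a subset of $\mathbb R^T$. For critical $\alpha$ it is the ray spanned by $(e^{\nu t})$.

For the stochastic process, [1] leaves open both periodicity and the question of which periodic patterns occur. It predicts informally that the family of the fittest mutant born at time $t-T$ dominates at time $t$. It also conjectures a limiting fitness profile as $\alpha\to\infty$.

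### 1.3 New results

Results hold for both models unless one is named. The proofs do not use (1.2). Following [1], define for $1\le s\le t$
$$J_s(t)=\frac{\log^+W_s}{\log W_t},\qquad \mathcal R_s(t)=\frac{(t-s)\log^+W_s}{\log X(t)}-1 .$$

**Theorem 1 (the whole Fréchet class).** Almost surely on survival:

(a) $\log X(t+T)/\log X(t)\to\lambda$, and all limit points of $\log X(t+1)/\log X(t)$ lie in $[\rho_-,\rho_+]$.

(b) For a constant $\eta=\eta(\alpha)>0$ and all large $t$, at most $X(t)^{1-\eta}$ individuals have age outside $\mathcal M\cup\{0\}$.

(c) If $T\ge2$, then, with an absolute constant $K$ and $0\log0=0$,
$$\limsup_{t\to\infty}\ \max_{1\le s\le t}\big|\mathcal R_s(t)+1+eJ_s(t)\log J_s(t)\big|\le K/\alpha .$$

Part (a) implies (1.2). Part (c) proves the conjectured profile $\mathcal R=-eJ\log J-1$, with a rate.

Next put $a(z)=-e^{-z}\log G(\exp e^z)$, so that $a(z)\to\alpha$. Consider the condition
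$$\sum_{n\ge1}\ \sup_{z,z'\in[n,n+1]}|a(z)-a(z')|<\infty. \tag{V}$$
It holds if $|a-\alpha|$ has a non-increasing integrable majorant, which is a condition of Davies's type. It also holds whenever $a$ is eventually monotone, however slowly it converges. For a fixed large $z_0$ define
$$\Phi(z)=\int_{z_0}^z\frac{du}{\nu(a(u))},\qquad b_t=\exp\Phi^{-1}(t).$$

**Theorem 2 (asymptotics of $\log X$).** Assume (V). Almost surely on survival there is a $T$-periodic sequence $C_t\in(0,\infty)$ such that
$$\log X(t)\sim C_t\,b_t,\qquad \chi:=(C_te^{\nu t})_{t\in\mathbb Z}\in\mathcal K .$$
One may take $b_t=e^{\nu t}$ instead if and only if $\Phi(z)-z/\nu$ has a finite limit.

In the next two theorems $a-\alpha$ decays exponentially, and we take $b_t=e^{\nu t}$. To state them we fix a construction of the mutants.

Let $S_t$ be the total fitness of generation $t-1$. Put $U(y)=\inf\{x>0:G(x)\le1/y\}$ for $y>1$, and $U(y)=0$ for $y\le1$. Let $\xi_t=(\xi_{t,1}<\xi_{t,2}<\cdots)$, $t\ge1$, be independent unit-rate Poisson processes on $(0,\infty)$. Given the past, the mutant fitnesses of generation $t$ form a Poisson process of intensity $\beta S_t\mu$. We realise them as the non-zero terms of
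$$W_{t,i}=U(\beta S_t/\xi_{t,i}),\qquad i\ge1.$$
Let $(I,\sigma)=(\mathbb N,1)$ in the MMM and $(I,\sigma)=(\{1\},q)$ in the FMM. For $m\in\mathcal M$ define
$$R_{t,m}=\sum_{i\in I}\xi_{t,i}^{-m/\alpha},\qquad \Pi_t=\sum_{j\ge0}\lambda^{-j-1}\log R_{t+jT,T}.$$

**Theorem 3 (asymptotics of $X$).** Assume $G(x)\sim cx^{-\alpha}$ with $c>0$, and condition on survival.

(a) $X(t)\exp(-C_te^{\nu t})$ converges in law to a non-degenerate random variable in $(0,\infty)$. The law of $\chi$ charges every non-empty relatively open subset of $\mathcal K$.

(b) Let $\alpha$ be non-critical and put $A=(q^{T-1}(\beta c)^\lambda)^{1/(\lambda-1)}$. Almost surely,
$$X(t)\sim\frac\sigma A\,\exp\big(C_te^{\nu t}-\Pi_t\big), \tag{1.3}$$
and the share of age $T$ tends to $1$. Moreover:

* For fixed $i\in I$, the family of the $i$-th fittest mutant of generation $t-T$ almost surely has share $(1+o(1))\,\xi_{t-T,i}^{-\lambda}/R_{t-T,T}$.
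* In the MMM, the limit in (a) is exponential with rate $A\,\Gamma(1-1/\lambda)^{\lambda/(\lambda-1)}$.
* The law of $(C_1,\dots,C_T)$ charges no affine hyperplane. In particular, the minimal period is almost surely $T$.

(c) Let $\alpha$ be critical. Then $C_t=C$ does not depend on $t$, and $C$ has no atoms. The shares of ages $T$ and $T+1$ converge in law to $(p,1-p)$, where $p$ is a random variable with values in $(0,1)$.

So for non-critical power tails a single family takes over in the FMM. In the MMM the shares converge in law to the normalised jumps of an $\alpha/T$-stable subordinator, which is the Poisson–Dirichlet law $\mathrm{PD}(\alpha/T,0)$ [5].

Domination by age $T$ does not extend to the whole Fréchet class, even for non-critical $\alpha$.

**Theorem 4 (a sharp threshold).** Let $\alpha$ be non-critical, $\gamma\in\mathbb R$, and
$$G(x)\sim c\,x^{-\alpha}(\log\log x)^\gamma. \tag{1.4}$$
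Replace $c$ by $c_t=c(\nu t)^\gamma$ in the definition of $A$.

(a) If $|\gamma|\le T-\alpha$, then almost surely on survival (1.3) holds and the share of age $T$ tends to $1$.

(b) Let $T\ge2$. Suppose that either $\gamma>T-\alpha$ and $\lambda<\rho_-\rho_+^{T-1}$, or $\gamma<-(T-\alpha)$ and $\lambda>\rho_+\rho_-^{T-1}$. Then with positive probability the process survives and both conclusions of (a) fail.

For example, if $\alpha=3$ then $T=8$, and both inequalities for $\lambda$ hold. The conclusions of (a) then hold almost surely on survival if and only if $|\gamma|\le5$.

**Credit for methods.** The max-recursion, the cone $\mathcal K$ and the form of the initial configuration in Section 7 come from [1]. Estimates like Lemma 5(i) and (iii) appear in [2, §7]. Lemma 7 is in the spirit of the max-plus cyclicity theorem [7]. The exponential limit parallels that of Neveu's branching process; see [6].

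Below, $K$ denotes a constant that may change from line to line, and congruences are modulo $T$.

## 2. Probabilistic estimates

Let $\mathcal F_t$ be generated by the process up to generation $t$ and by $\xi_1,\dots,\xi_t$. Then $S_t$ is $\mathcal F_{t-1}$-measurable, and $\xi_t,\xi_{t+1},\dots$ are independent of $\mathcal F_{t-1}$. Put $L_t=\log S_t$.

*Cohort $s$* is the union of the families founded in generation $s$. For $m\ge1$, let

* $P_{s,m}$ be the sum of the $m$-th powers of the fitnesses of its founders;
* $N_{s,m}$ be its size in generation $s+m$;
* $S_{s,m}$ be its total fitness in generation $s+m-1$.

Thus $S_t=\sum_{s<t}S_{s,t-s}$, and $\mathbb E[N_{s,m}\mid\mathcal F_s]=q\,\mathbb E[S_{s,m}\mid\mathcal F_s]=q^mP_{s,m}$.

Since $\mathbb P(\xi_{t,i}<i\varepsilon)\le(i\varepsilon)^i/i!\le(e\varepsilon)^i$, the event
$$\xi_{t,1}\le t\quad\text{and}\quad \xi_{t,i}\ge i/t^2\ \text{ for all }i\ge1 \tag{2.1}$$
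fails with probability $O(t^{-2})$. Almost surely it holds for all large $t$.

Consider finitely many individuals of one generation, with fitnesses $f_i$ and $f^*=\max f_i\ge1$. Let $Z_i$ count the non-mutated descendants of the $i$-th one, $k$ generations later. The $Z_i$ are independent Galton–Watson variables, with
$$\mathbb EZ_i=(qf_i)^k,\qquad \operatorname{Var}Z_i=(qf_i)^k\sum_{j<k}(qf_i)^j\le k(f^*)^{k-1}\mathbb EZ_i.$$
For $d\in\{0,1\}$ and $Z=\sum_if_i^dZ_i$, this gives $\operatorname{Var}Z\le k(f^*)^{k-1+d}\,\mathbb EZ$. As $\mathbb EZ\ge q^k(f^*)^{k+d}$,
$$\operatorname{Var}Z/(\mathbb EZ)^2\le kq^{-k}/f^*. \tag{2.2}$$

We use three standard facts from [4, §1.5]. The function $U$ is regularly varying with index $1/\alpha$, and $G(U(y))\sim1/y$. Potter's bound gives $U(uy)\le2u^{1+1/\alpha}U(y)$ for $u\ge1$ and large $y$. Karamata's theorem gives $\int_1^yh=O(yh(y))$ for locally bounded $h$ that is regularly varying with index greater than $-1$.

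**Lemma 5.** Survival has positive probability. Almost surely on survival:

(i) $L_t\ge t$ eventually, $X(t)\sim\sigma S_t$, and the number of individuals of positive age is asymptotic to $qS_t$.

(ii) $L_t=-\log G(W_t)+O(\log t)$. In particular, $\log W_t\sim L_t/\alpha$.

(iii) For fixed $m$, $N_{s,m}\sim qS_{s,m}\sim q^mP_{s,m}$ as $s\to\infty$. For fixed $i\in I$, the $i$-th family of cohort $s$ has size asymptotic to $(qW_{s,i})^m$ in generation $s+m$.

(iv) For all large $t$ and all $s<t$, $S_{s,t-s}+N_{s,t-s}\le t^3P_{s,t-s}$.

(v) For all large $s$ and all $m>\alpha$, $W_s^m\le P_{s,m}\le s^KW_s^m$, with $K$ independent of $m$. For $m\le\alpha$, $\log P_{s,m}\le(1+o(1))L_s$.

*Proof.* (i) Let $E=\{\liminf3^{-t}S_t>0\}$. A Galton–Watson process with Poisson offspring of mean at least $3$ satisfies $\inf_k3^{-k}Z_k>0$ with probability at least some $p_0>0$. Let $(\mathcal G_t)$ be the filtration that reveals the history up to generation $t-1$ and the total number of children born in generation $t$.

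If this number is positive, a mutant of fitness above $3/q$ is kept with conditional probability at least $\beta G(3/q)$. Hence $\mathbb P(E)>0$, and on survival $\mathbb P(E\mid\mathcal G_t)\ge p_0\beta G(3/q)$ for all $t$. By Lévy's zero–one law, $E$ holds almost surely on survival.

Given $\mathcal F_{t-1}$, the numbers of non-mutant and mutant children are Poisson with means $qS_t$ and $\beta S_t$. Chebyshev's inequality on $\{S_t\ge t^2\}$ and Borel–Cantelli give the rest of (i).

(ii) This follows from (i), (2.1) and $G(U(y))\sim1/y$.

(iii) For fixed $i$, eventually $W_{s,i}\ge U(\beta S_s/s)\ge s^2$. Apply (2.2) and Chebyshev's inequality on $\{W_{s,i}\ge s^2\}$, and then Borel–Cantelli.

(iv) By the conditional Markov inequality, the bound fails for some $s<t$ with probability at most $2t^{-2}$.

(v) Put $y=\beta s^2S_s$. By (2.1), $P_{s,m}\le\sum_iU(y/i)^m$. For $m_0=\lfloor\alpha\rfloor+1$, Karamata's theorem gives
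$$P_{s,m_0}\le U(y)^{m_0}+y\int_1^yU(v)^{m_0}v^{-2}\,dv\le KU(y)^{m_0}.$$
Also $W_s\ge U(y/s^3)\ge s^{-K}U(y)$ by Potter's bound. Since $P_{s,m}/W_s^m$ is non-increasing in $m$, the first claim follows.

If $m\le\alpha$ and $\varepsilon>0$, then $U(v)^m\le K_\varepsilon v^{1+\varepsilon}$ for all $v\geq 0$. So $P_{s,m}=O(y^{1+\varepsilon})$, which gives the second claim. ∎

## 3. Proof of Theorem 1

Put $\kappa_m=\max(1,m/\alpha)$.

**Lemma 6.** There is $\eta=\eta(\alpha)\in(0,1/6)$ such that the following holds for all $x\in\mathcal K$. The ratio $\kappa_mx_{t-m}/x_t$ is at most $1$ for all $m\ge1$, is at most $1-3\eta$ for $m\notin\mathcal M$, and tends to $0$ uniformly as $m\to\infty$. For $m=T+1$ it equals $1$ exactly when $x_t/x_{t-1}=\rho_-$. For $m=T-1\ge1$ it equals $1$ exactly when $x_{t+1}/x_t=\rho_+$.

*Proof.* We have $x_{t-m}/x_t\le1/\rho_-$ and $(m/\alpha)x_{t-m}/x_t=(m/T)x_{t-m+T}/x_t$. The last expression is at most $(1+j/T)(1+1/T)^{-j}$ for $m=T+j$, and at most $(1-j/T)(1-1/T)^{-j}$ for $m=T-j$. Apply Bernoulli's inequality, which is strict for $j\ge2$. ∎

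**Lemma 7.** Let $M\ge T+1$, and let $x\in(0,\infty)^{\mathbb Z}$ satisfy
$$\sup_{m\ge1}\frac m\alpha\,x_{t-m}\le x_t\le\max_{1\le m\le M}\kappa_mx_{t-m}\qquad\text{for all }t\in\mathbb Z.$$
Then $x\in\mathcal K$.

*Proof.* Put $\bar x_t=e^{-\nu t}x_t$. The lower bound with $m=T$ gives $\bar x_{t-T}\le\bar x_t$, so $\bar x$ is bounded on every left half-line. Fix $t_0$. Choose successively $t_j=t_{j-1}-m_j$ with $m_j\le M$ and $x_{t_{j-1}}\le\kappa_{m_j}x_{t_j}$. Then
$$0<\bar x_{t_0}\le\bar x_{t_n}\prod_{j\le n}\kappa_{m_j}e^{-\nu m_j}.$$
Each factor is at most $1$, takes one of finitely many values, and equals $1$ only if $m_j$ is a maximiser in (1.1). So all but finitely many $m_j$ are maximisers. Fix $n$ such that at least $T$ of $m_1,\dots,m_n$ are maximisers, and put $N=t_0-t_n$.

Let $Q(N)$ be the maximum of $\prod_j(k_j/\alpha)$ over all ways of writing $N$ as a sum of positive integers $k_j$, with $Q(0)=1$. Iterating the lower bound gives
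$$Q(N)\le x_{t_0}/x_{t_n}\le\prod_{j\le n}\kappa_{m_j}.$$
Suppose some $m_j\le\alpha$ with $j\le n$. Merging all such parts into one part of size at least $T$ would give $Q(N)>\prod\kappa_{m_j}$, a contradiction. So $\kappa_{m_j}=m_j/\alpha$ for all $j\le n$.

If no part equals $T$, then $\alpha$ is critical and at least $T$ parts equal $T+1$. Replace $T$ of them by $T+1$ parts equal to $T$; this changes neither the sum nor the product. In either case we can now remove a part equal to $T$, and obtain
$$x_{t_0}\le\lambda\,Q(N-T)\,x_{t_n}\le\lambda x_{t_0-T}.$$
Hence $x_t=\lambda x_{t-T}$ for all $t$. The lower bounds with $m=T\pm1$ now give the inequalities defining $\mathcal K$. ∎

*Proof of Theorem 1.* We work on survival. By Lemma 5(ii) and (iii), for each fixed $m$,
$$L_t\ge(m/\alpha-o(1))L_{t-m}. \tag{3.1}$$
Use this once with some $m\le T$ and then repeatedly with $m=T$. Since $\lambda\ge2$, there is a random $s_0$ such that
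$$L_{s+m}\ge\frac1{2\alpha}\Big(\frac32\Big)^{m/T-1}L_s\qquad(s\ge s_0,\ m\ge1). \tag{3.2}$$
In particular, $L_t$ grows at least exponentially.

Enlarge $s_0$ so that, by Lemma 5(ii) and (v), $\log P_{s,m}\le(2m/\alpha)L_s$ for $s\ge s_0$ and $m>\alpha$. By (3.2), there is a constant $M\ge T+1$ such that this is at most $L_{s+m}/3$ whenever $m>M$. For $s<s_0$ we have $\log^+P_{s,t-s}=O(t)=o(L_t)$.

By Lemma 5(iv), the cohorts $s<t-M$ therefore contribute at most $S_t^{1/2}$ to $S_t$ and to $X(t)$, for large $t$. Applying Lemma 5(ii), (iv) and (v) to the remaining cohorts gives
$$L_t\le(1+o(1))\max_{m\le M}\kappa_mL_{t-m}. \tag{3.3}$$

By (3.2) and (3.3), $L_{t+1}/L_t$ is eventually bounded away from $0$ and $\infty$. So every sequence of times tending to infinity has a subsequence along which $(L_{t+j}/L_t)_{j\in\mathbb Z}$ converges pointwise to a positive sequence $x$. By (3.1), (3.3) and Lemma 7, $x\in\mathcal K$. Since $\log X(t)\sim L_t$, this proves (a).

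Lemma 6 now gives $\limsup_t\kappa_mL_{t-m}/L_t\le1-3\eta$ for $m\notin\mathcal M$. So for each such $m\le M$, cohort $t-m$ eventually contributes at most $S_t^{1-2\eta}$ to $S_t$ and to $X(t)$. This proves (b). Together with Lemma 5(iii) and (v), it also gives
$$S_t\sim\sum_{m\in\mathcal M}q^{m-1}P_{t-m,m},\qquad L_t=\max_{m\in\mathcal M}\,m\log W_{t-m}+O(\log t). \tag{3.4}$$

For (c), it suffices to consider sequences of pairs $(s,t)$ with $t\to\infty$ along which $m=t-s$ either tends to infinity or is constant. In the first case, $J_s(t)$ and $\mathcal R_s(t)+1$ tend to $0$ by (3.2).

In the second case, every limit point has $J=x_{-m}/x_0$ for some $x\in\mathcal K$, and $\mathcal R+1=\lambda(m/T)J$. Here $m\log\rho_-\le-\log J\le m\log\rho_+$ and $\lambda=e+O(1/T)$. Hence $\mathcal R+1=-(e+O(1/T))J\log J$, with an absolute implied constant. Finally, $|J\log J|\le1/e$ and $T\ge2\alpha$. ∎

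## 4. Proof of Theorem 2

Put $z_t=\log L_t$ and $a_t=a(\log\log W_t)$. Lemma 5(ii) says that $L_t=a_t\log W_t+O(\log t)$. So (3.4) gives
$$z_t=\max_{m\in\mathcal M}\{z_{t-m}+\log(m/a_{t-m})\}+O(\log t/L_t). \tag{4.1}$$

By Section 3, the increments $z_{t+1}-z_t$ eventually lie in a compact subset of $(0,\infty)$. Choose $B$ such that, for large $t$, the interval $[z_t-B,z_t+B]$ contains $z_{t-m}$ and $\log\log W_{t-m}$ for $0\le m\le T+1$. Let $\varepsilon_t$ be the oscillation of $a$ on this interval, plus $\log t/L_t$. Each interval $[n,n+1]$ meets boundedly many of these intervals. So (V) and (3.2) give $\sum_t\varepsilon_t<\infty$.

By (1.1), the function $\nu(\cdot)$ is positive and locally Lipschitz. Hence, for $m\in\mathcal M$,
$$a_{t-m}=a_t+O(\varepsilon_t),\qquad \Phi(z_t)-\Phi(z_{t-m})=\frac{z_t-z_{t-m}}{\nu(a_t)}+O(\varepsilon_t).$$
With $u_t=\Phi(z_t)-t$, equation (4.1) becomes
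$$u_t=\max_{m\in\mathcal M}\{u_{t-m}-d_m(a_t)\}+O(\varepsilon_t),\qquad d_m(a)=m-\frac{\log(m/a)}{\nu(a)}\ge0 .$$
For large $t$, at least one of $d_T(a_t)$ and $d_{T+1}(a_t)$ vanishes. Let $u_t^+$ and $u_t^-$ be the maximum and minimum of $u_{t-T},\dots,u_t$. Then
$$u^+_t\le u^+_{t-1}+K\varepsilon_t,\qquad u^-_t\ge u^-_{t-1}-K\varepsilon_t .$$
So $(u_t)$ is bounded and $(u_t^+)$ converges.

If $\alpha$ is non-critical, then eventually $d_T(a_t)=0$, so $u_t\ge u_{t-T}-K\varepsilon_t$. Thus $u_t$ converges along each residue class. If $\alpha$ is critical, then $\mathcal K$ is a ray, so $z_{t+1}-z_t\to\nu$. Hence $u_{t+1}-u_t\to0$, and $u_t=u_t^++o(1)$ converges.

In both cases,
$$\log(L_t/b_t)=\Phi^{-1}(t+u_t)-\Phi^{-1}(t)=\nu u_t+o(1)$$
converges along residue classes. This defines $(C_t)$. Since $b_{t+1}/b_t\to e^\nu$, Theorem 1(a) gives $\chi\in\mathcal K$.

Finally, $e^{\nu t}$ can replace $b_t$ exactly when $\Phi^{-1}(t)-\nu t$ converges along residue classes. The integrand defining $\Phi$ tends to $1/\nu$, so this is equivalent to convergence of $\Phi(z)-z/\nu$. ∎

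## 5. Proof of Theorems 3(b) and 4(a)

From now on we assume (1.4); Theorem 3 concerns $\gamma=0$. By Theorem 2, $L_t\sim\chi_t=C_te^{\nu t}$ on survival. In §5.1 and §5.2, $\alpha$ and $\gamma$ are arbitrary.

### 5.1 The noise

By (2.1), $\log R_{t,m}=O(\log t)$ almost surely. So $\Pi_t$ is well defined, and
$$\lambda\Pi_t=\log R_{t,T}+\Pi_{t+T}. \tag{5.1}$$

Write $R_{t,m}=\xi_{t,1}^{-m/\alpha}R^*_{t,m}$, where $R^*_{t,m}\ge1$. In the FMM, $R^*_{t,m}=1$. In the MMM, given $\xi_{t,1}=u$, the variable $R^*_{t,m}-1$ is a Poisson sum with $j$-th cumulant $u/(jm/\alpha-1)$. So $R^*_{t,m}$ has all moments.

By Hölder's inequality, $\mathbb ER_{t,T}^u<\infty$ for all real $u<1/\lambda$. Since $\log\mathbb ER_{t,T}^u=O(|u|)$ near $0$, independence gives $\mathbb Ee^{p\Pi_t}<\infty$ for all real $p<1$.

**Lemma 8.** Let $T\ge2$ and $m=T\pm1$. Put
$$H_t=\Pi_{t+m}-\frac m\alpha\Pi_t+\log R_{t,m}.$$
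Almost surely, $\limsup(H_t-\log t)=\infty$ along every residue class, and $H_t-\theta\log t\to-\infty$ for every $\theta>1$.

*Proof.* By (5.1), $H_t\ge-\log\xi_{t+m,1}+H'_t$, where
$$H'_t=\lambda^{-1}\Pi_{t+m+T}-\frac m\alpha\Pi_t+\log R_{t,m}.$$
Fix a class $k$. Let $\tau_1<\tau_2<\cdots$ be the times $t\equiv k$, $t\ge3$, with $\xi_{t+m,1}<1/(t\log t)$. There are infinitely many, by the second Borel–Cantelli lemma.

The event $\{\tau_j=t\}$ depends only on the $\xi_s$ with $s\equiv k+m$ and $s\le t+m$. Since $m\not\equiv0$, it is independent of $H'_t$. So the law of $H'_{\tau_j}$ does not depend on $j$, and
$$H_{\tau_j}-\log\tau_j\ge\log\log\tau_j+H'_{\tau_j}\to\infty$$
in probability. Passing to an almost surely convergent subsequence proves the first claim.

Again by (5.1), $H_t\le\Pi_{t+m}-(m/T)\Pi_{t+T}+\log R^*_{t,m}$, and the three terms are independent. So $\mathbb Ee^{pH_t}<\infty$ for $0<p<1$. The law of $H_t$ does not depend on $t$, so Markov's inequality and Borel–Cantelli give the second claim. ∎

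### 5.2 An asymptotically exact recursion

By (1.4), $U(y)\sim(cy(\log\log y)^\gamma)^{1/\alpha}$. In particular, $U(y)\le K(y\log(2+y))^{1/\alpha}$ for all $y\ge0$. We claim that, for $m\in\mathcal M$,
$$P_{s,m}\sim(\beta c_sS_s)^{m/\alpha}R_{s,m}. \tag{5.2}$$

Put $p=m/\alpha>1$. If $\xi_{s,i}\le S_s^{1/2}$, then by (2.1), $\log\log(\beta S_s/\xi_{s,i})=\log L_s+O(1)\sim\nu s$. So $W_{s,i}\sim(\beta c_sS_s/\xi_{s,i})^{1/\alpha}$, uniformly over these $i$. For the other $i$ we have $W_{s,i}^m\le K(S_sL_s/\xi_{s,i})^p$, and
$$\sum_{i:\ \xi_{s,i}>S_s^{1/2}}\xi_{s,i}^{-p}\le S_s^{-(p-1)/4}\sum_{i\ge1}(s^2/i)^{(p+1)/2}.$$
Since $R_{s,m}\ge s^{-p}$, these terms are negligible on both sides of (5.2). This proves the claim.

The argument uses only (2.1) at time $s$ and a bound on $|\log L_s-\nu s|$. So (5.2) is uniform under these conditions, a fact needed in Section 7.

Define
$$A_t=(q^{T-1}(\beta c_t)^\lambda)^{1/(\lambda-1)},\qquad Y_t=\log(A_tS_t),\qquad \theta_m=\frac{\gamma(m-T)}{T-\alpha}.$$
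Note that $A_t$ is a constant multiple of $t^{\gamma T/(T-\alpha)}$. Substituting in (5.2) gives constants $h_m>0$, with $h_T=1$, such that
$$A_{t+m}\,q^{m-1}P_{t,m}\sim h_m\,t^{-\theta_m}\,e^{mY_t/\alpha}R_{t,m}. \tag{5.3}$$

Keeping only the term $m=T$ in (3.4), we get $Y_{t+T}\ge\lambda Y_t+\log R_{t,T}-o(1)$. Iterating, and using $\lambda^{-j}Y_{t+jT}\to\chi_t$, gives
$$Y_t+\Pi_t\le\chi_t+o(1). \tag{5.4}$$
If $S_t\sim q^{T-1}P_{t-T,T}$ along a residue class, then the same iteration gives
$$Y_t+\Pi_t=\chi_t+o(1)\quad\text{along that class.} \tag{5.5}$$

### 5.3 Ties do not persist

For $x\in\mathcal K$, an *arrow* is a pair $(k,m)$, with $k$ a residue class and $m\in\mathcal M\setminus\{T\}$, such that $x_{t+m}=(m/\alpha)x_t$ for $t\equiv k$. We say that it goes from $k$ to $k+m$. If no arrow of $\chi$ enters a class, then by Lemma 6 and (5.3) the term $m=T$ dominates the sum in (3.4) along that class. So (5.5) holds there.

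Let $\alpha$ be non-critical and $|\gamma|\le T-\alpha$. We show that almost surely $\chi$ has no arrow.

Along any arrow, $C_{k+m}=(m/\alpha)e^{-\nu m}C_k<C_k$. This is impossible for $T=1$. For $T\ge2$, suppose there is an arrow, and choose one with $C_k$ maximal. Then no arrow enters $k$.

For $t\equiv k$, use (5.4), then (3.4) and (5.3), and then (5.5):
$$
\begin{aligned}
\chi_{t+m}&\ge Y_{t+m}+\Pi_{t+m}-o(1)\\
&\ge\frac m\alpha Y_t+\log R_{t,m}-\theta_m\log t+\Pi_{t+m}-O(1)\\
&=\frac m\alpha\chi_t+H_t-\theta_m\log t-O(1).
\end{aligned}
$$
Since $\chi_{t+m}=(m/\alpha)\chi_t$ and $\theta_m\le1$, the sequence $H_t-\log t$ is bounded above along class $k$. By Lemma 8 this has probability zero.

So $S_t\sim q^{T-1}P_{t-T,T}$, and (5.5) holds along every class. Lemma 5(i) and (iii) now give (1.3) and show that the share of age $T$ tends to $1$. This proves Theorem 4(a).

### 5.4 The remaining claims of Theorem 3(b)

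Let $\gamma=0$. By Lemma 5(iii), the $i$-th family of cohort $t-T$ has share asymptotic to $W_{t-T,i}^T/P_{t-T,T}$. By §5.2, this is asymptotic to $\xi_{t-T,i}^{-\lambda}/R_{t-T,T}$.

The variable $\Pi_t$ is independent of $\{S_t>0\}$, and these events decrease to survival. So (1.3) shows that, conditionally on survival, $X(t)e^{-\chi_t}$ converges in law to $\sigma A^{-1}e^{-\Pi_1}$.

In the MMM, the Poisson exponential formula gives $\mathbb Ee^{-uR_{t,T}}=\exp(-gu^{1/\lambda})$ with $g=\Gamma(1-1/\lambda)$. Let $E$ be an independent exponential variable of rate $g^{\lambda/(\lambda-1)}$. Then
$$\mathbb P\big((E/R_{t,T})^{1/\lambda}>u\big)=\exp\big(-g^{\lambda/(\lambda-1)}u\big).$$
By iteration, $E^{\lambda^{-n}}\prod_{j<n}R_{t+jT,T}^{-\lambda^{-j-1}}$ has the law of $E$ for every $n$. Letting $n\to\infty$ shows that $e^{-\Pi_t}$ has this law too, which gives the stated rate.

In the FMM, $\Pi_t$ has the independent summand $-\log\xi_{t,1}$. So $\Pi_t$ has no atoms in either model.

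Finally, fix $(w_1,\dots,w_T)\ne0$ and $w\in\mathbb R$. Put
$$\Sigma_n=\sum_{k=1}^Tw_k\Pi_{nT+k},\qquad \Sigma'_n=\lambda^nw-\sum_{k=1}^Tw_k\big(\lambda Y_{(n-1)T+k}+\log R_{(n-1)T+k,T}\big),$$
with $\Sigma_n'=0$ if $S_{nT}=0$. Then $\Sigma'_n$ is $\mathcal F_{nT}$-measurable. The variable $\Sigma_n$ is independent of $\mathcal F_{nT}$ and has a fixed law without atoms, since its terms are independent.

On the event that the process survives and $\sum_kw_k\chi_k=w$, (5.1) and (5.5) give $\Sigma_n-\Sigma'_n\to0$. So for every $\varepsilon>0$ this event has probability at most $\sup_u\mathbb P(|\Sigma_1-u|<\varepsilon)$. This bound tends to $0$ with $\varepsilon$, which proves the hyperplane statement. ∎

## 6. The critical case

Let $\alpha$ be critical and $\gamma=0$. We prove Theorem 3(c) and the convergence in Theorem 3(a).

Put $r=e^\nu=\rho_-$. Then $\chi_t=Cr^t$, and $m/\alpha=r^m$ for $m\in\{T,T+1\}$. By Lemma 6, the term $m=T-1$ in (3.4) is negligible. Define i.i.d. vectors $\zeta_t\in\mathbb R^2$ by
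$$\zeta_{t,m}=r^{-m}\log\big(q^{m-1}(\beta c)^{m/\alpha}R_{t,m}\big),\qquad m\in\{T,T+1\}.$$

Let $\mathcal J=\{(j,m):m\in\{T,T+1\},\ 1\le j\le m\}$. We use maximum norms and write $\mathbf 1$ for an all-ones vector. For $v\in\mathbb R^{\mathcal J}$ and $\zeta\in\mathbb R^2$, put
$$y(v)=\log\big(e^{v(T,T)}+e^{v(T+1,T+1)}\big),$$
$$(\Psi_\zeta v)(1,m)=r\,(y(v)+\zeta_m),\qquad (\Psi_\zeta v)(j+1,m)=r\,v(j,m).$$
The map $\Psi_\zeta$ is $r$-Lipschitz, and $\Psi_\zeta(v+u\mathbf 1)=\Psi_\zeta v+ru\mathbf 1$ for $u\in\mathbb R$.

On $\{S_t>0\}$, for $t>T+1$, define the $\mathcal F_{t-1}$-measurable vector $V_t(j,m)=r^j(L_{t-j}+\zeta_{t-j,m})$. By (3.4) and (5.2), almost surely on survival,
$$L_t=y(V_t)+o(1),\qquad V_{t+1}=\Psi_{\zeta_t}V_t+o(1). \tag{6.1}$$

Let $\Psi^0$ be the map obtained by setting $\zeta=0$ and replacing $y(v)$ by $\max_mv(m,m)$. Then
$$\|\Psi_\zeta v-\Psi^0v\|\le r(\log2+\|\zeta\|),\qquad \max\Psi^0v=r\max v. \tag{6.2}$$

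**Lemma 9.** The maps $\Psi_{\zeta_t}$ induce a Markov chain on $\mathbb R^{\mathcal J}/\mathbb R\mathbf 1$. Its $n$-step law converges in total variation to a probability measure $\pi$, uniformly in the starting point.

*Proof.* By Doeblin's theorem [8, Ch. 16], it suffices to show that, for some $n$, all $n$-step laws dominate one non-zero measure.

*Step 1: for each $B$, the laws of $\zeta_1+u\mathbf 1$, $|u|\le B$, dominate a common non-zero measure of compact support.* Adding $u\mathbf 1$ amounts to changing the rate of $\xi_1$ to $e^u$. In the FMM, the claim follows by comparing exponential densities.

In the MMM, let $\mathbf R(\vartheta)$ denote $(R_{1,T},R_{1,T+1})$ at rate $\vartheta$. These laws form a convolution semigroup on $[0,\infty)^2$. For $\vartheta>0$, each has a non-zero absolutely continuous part. To see this, condition on there being exactly two points $u_1,u_2$ in $[1,2]$. The map $(u_1,u_2)\mapsto(u_1^{-m/\alpha}+u_2^{-m/\alpha})_{m=T,T+1}$ has non-zero Jacobian off the diagonal.

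The convolution of two bounded integrable functions is continuous. So the law of $\mathbf R(e^{-B})$ dominates a positive multiple of Lebesgue measure on some ball, of radius $2\delta$ say. Also $\mathbb P(\|\mathbf R(e^B)\|<\delta)>0$: require a long initial interval to contain no points, and bound the remaining sum by Markov's inequality.

For $\vartheta\in[e^{-B},e^B]$, write $\mathbf R(\vartheta)$ as the sum of independent copies of $\mathbf R(e^{-B})$ and $\mathbf R(\vartheta-e^{-B})$. All these laws then dominate one positive multiple of Lebesgue measure on the concentric ball of radius $\delta$. Passing to the coordinates $\zeta$ and restricting to a compact set completes Step 1.

*Step 2.* Consider the directed graph on $\mathcal J$ with edges $(j,m)\to(j+1,m)$ and $(m,m)\to(1,m')$. It is strongly connected and has cycles of the coprime lengths $T$ and $T+1$. So, for some $n_0$, any two vertices are joined by a walk of length $n_0$. This means that $(\Psi^0)^{n_0}v=r^{n_0}(\max v)\mathbf 1$ for all $v$.

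By (6.2), after $n_0$ steps the state is within $r^{n_0}\sum_{j\le n_0}(\log2+\|\zeta_j\|)$ of $\mathbb R\mathbf 1$, whatever the starting point. So with probability at least $1/2$ its class has a representative in a fixed bounded set.

*Step 3.* Start from $v$ in a bounded set. The two new coordinates are $r(\zeta+y(v)\mathbf 1)$. By Step 1, their law dominates a fixed non-zero measure of compact support. If they lie in that support, the next state is again in a fixed bounded set. Repeat this $T+1$ times, after which all coordinates have been replaced. The resulting law dominates a fixed non-zero measure. Together with Step 2, this is Doeblin's condition with $n=n_0+T+1$. ∎

**Convergence in law.** By (6.2), the limit
$$\Lambda_t(v)=\lim_{n\to\infty}r^{-n}\max\Psi_{\zeta_{t+n-1}}\cdots\Psi_{\zeta_t}v$$
exists, and $|\Lambda_t(v)-\max v|\le\sum_{n\ge0}r^{-n}(\log2+\|\zeta_{t+n}\|)=O(\log t)$. The random function $\Lambda_t$ is $1$-Lipschitz and independent of $\mathcal F_{t-1}$, and its law does not depend on $t$. It satisfies
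$$\Lambda_t(v+u\mathbf 1)=\Lambda_t(v)+u,\qquad \Lambda_{t+1}(\Psi_{\zeta_t}v)=r\Lambda_t(v).$$

By (6.1), $\Lambda_{t+1}(V_{t+1})=r\Lambda_t(V_t)+o(1)$. Also $r^{-t}\Lambda_t(V_t)\to C$. Summing the discounted errors gives $\Lambda_t(V_t)=Cr^t+o(1)$. Therefore
$$L_t-Cr^t=(y-\Lambda_t)(V_t)+o(1). \tag{6.3}$$
The function $y-\Lambda_t$ is $2$-Lipschitz and depends only on the class of its argument.

For fixed $n$, (6.1) gives $V_{t+n}-\Psi_{\zeta_{t+n-1}}\cdots\Psi_{\zeta_t}V_t\to0$ on survival. Given $\{S_t>0\}$, the class of the second vector is independent of $\Lambda_{t+n}$. By Lemma 9, its law is close to $\pi$ for large $n$, uniformly in $t$.

Let $t\to\infty$ and then $n\to\infty$. Conditionally on survival, the class of $V_t$ converges in law to $\pi$, and (6.3) converges in law to $(y-\Lambda_1)(V)$. Here $V$ has law $\pi$ and is independent of $\Lambda_1$. By (5.4), this finite limit is stochastically at most $-\Pi_1-\log A_1$, which is unbounded below. So the limit is non-degenerate. Since $X(t)\sim\sigma S_t$, the convergence in Theorem 3(a) follows.

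By Lemma 5 and (5.2), the share of age $m\in\{T,T+1\}$ is asymptotic to $\exp(V_t(m,m)-y(V_t))$. These two expressions are continuous functions of the class of $V_t$, take values in $(0,1)$, and sum to $1$. This gives the claim about shares.

**No atoms.** Suppose that $E=\{\text{survival},\ C=w\}$ has positive probability. The variables $Z_t=wr^t-Y_t$ are $\mathcal F_{t-1}$-measurable, and they are tight on $E$ by the above. Choose $B$ with $\liminf\mathbb P(E,\ Z_t\le B)>0$. Since $\mathbb P(E\mid\mathcal F_{t-1})\to1_E$ in $L^1$,
$$\mathbb P(E,\ Z_t\le B,\ \Pi_t>B+1)=\mathbb P(E,\ Z_t\le B)\,\mathbb P(\Pi_1>B+1)+o(1).$$
The right side stays away from $0$. The left side tends to $0$, because (5.4) gives $\Pi_t\le Z_t+o(1)$ on $E$. This contradiction completes the proof of Theorem 3(c). ∎

## 7. Full support and sharpness of the threshold

It remains to prove the support statement in Theorem 3(a), and Theorem 4(b). For both we force a configuration at a late time $n$ and follow the process from there. In this section, constants depend neither on $n$ nor on the realisation.

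### 7.1 Forcing a configuration

Fix $x\in\mathcal K$ and a $T$-periodic sequence $\delta_t\in[0,1/4]$. Let $B_n\in\mathcal F_n$ be the event that:

* in each generation $s\in(n-T,n]$ exactly one mutant is born, and $W_s\exp(-(1-\delta_s)x_s/\alpha)\in[1,2]$;
* its family has $\lceil(qW_s)^{n-s}\rceil$ members in generation $n$;
* generation $n$ has no other members.

Poisson variables take every value in $\mathbb N_0$ with positive probability, and $\mu([u,2u])>0$ for large $u$. So $\mathbb P(B_n)>0$ for large $n$.

On $B_n$ we change notation for $s\in(n-T,n]$ only. We put $R_{s,m}=1$ and $S_s=W_s^\alpha/(\beta c_s)$, and define $L_s,Y_s,\Pi_s,H_s$ from these by the earlier formulas. For these $s$, (5.2) is an identity and $L_s=(1-\delta_s)x_s+O(\log n)$.

Let $E_n$ be the event that, for all $t>n$:

* (2.1) holds;
* $S_{s,t-s}\le t^3P_{s,t-s}$ for $n-T<s<t$;
* $S_{s,m}/(q^{m-1}P_{s,m})\in[\frac12,3]$ whenever $m\in\mathcal M$, $s=t-m>n-T$ and $W_s\ge t^2$.

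On $B_n$, for $n-T<s\le n<s+m$, the conditional mean $\mathbb E[S_{s,m}\mid\mathcal F_n]$ lies between $q^{m-1}P_{s,m}$ and twice that. So Markov's inequality and (2.2) give $\mathbb P(E_n\mid B_n)=1-O(1/n)$.

Put $\varepsilon_t=\sum_{j=n-T}^te^{-\nu j/2}$ for $t\le\infty$. Then $\varepsilon_\infty\to0$ as $n\to\infty$.

**Lemma 10.** For large $n$, on $B_n\cap E_n$, the process survives, and for all $s>n-T$ and $m\ge1$,
$$(1-\delta_s-\varepsilon_s)x_s\le L_s\le(1+\varepsilon_s)x_s, \tag{7.1}$$
$$\log W_s\ge L_s/\alpha-Ks,\qquad \log P_{s,m}\le\kappa_m(L_s+Ks). \tag{7.2}$$

*Proof.* Both statements hold for $s\le n$ by construction. For $s>n$, we first show that (7.1) implies (7.2). The first bound follows from $W_s\ge U(\beta S_s/s)$ and $U(y)\ge(y/\log y)^{1/\alpha}$ for large $y$. For the second, put $y=s^2S_s$, so that $\log\log y=O(s)$. Then
$$P_{s,m}\le\sum_{i<y}U(y/i)^m\le K^m(\log(2+y))^{m/\alpha}\,y^{\kappa_m}(1+\log y),$$
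which suffices because $m\le\alpha\kappa_m$.

Now let $t>n$ and assume both statements for $n-T<s<t$. By the definition of $E_n$ and Lemma 6,
$$L_t\le4\log t+\max_{n-T<s<t}\kappa_{t-s}(L_s+Ks)\le x_t\max_{n-T<s<t}\Big(1+\varepsilon_s+\frac{Ks}{x_s}+\frac{4\log t}{x_t}\Big).$$
For large $n$, the last two fractions sum to at most $e^{-\nu(s+1)/2}$. So $L_t\le(1+\varepsilon_t)x_t$.

By (7.2), $W_{t-T}\ge t^2$. Hence
$$L_t\ge T\log W_{t-T}-K\ge\lambda L_{t-T}-Kt\ge(1-\delta_t-\varepsilon_{t-T})x_t-Kt\ge(1-\delta_t-\varepsilon_t)x_t.$$
This completes the induction. ∎

Take $\delta_t=0$ for all $t$. Then, with positive probability, the process survives and $|\chi_t/x_t-1|\le\varepsilon_\infty$ for all $t$. Since $x\in\mathcal K$ and large $n$ are arbitrary, this completes the proof of Theorem 3. ∎

### 7.2 Proof of Theorem 4(b)

Let $m=T+1$ if $\gamma>0$, and $m=T-1$ if $\gamma<0$. Then $\theta:=\theta_m>1$.

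Choose $x\in\mathcal K$ as follows. One of its $T$ consecutive ratios equals $\rho_-$ if $\gamma>0$, or $\rho_+$ if $\gamma<0$. The other $T-1$ ratios are equal, and the product of all $T$ is $\lambda$. By non-criticality and the hypothesis on $\lambda$, the other ratios lie strictly between $\rho_-$ and $\rho_+$. By Lemma 6, $x$ has exactly one arrow, and it has the form $(k,m)$.

Also by Lemma 6, there is $\eta'\in(0,1)$ such that each ratio $\kappa_jx_{t-j}/x_t$ is either equal to $1$ or at most $1-\eta'$. Put $\delta_t=\eta'/4$ for $t\equiv k+m$, and $\delta_t=0$ otherwise.

Let $t_0$ be the element of class $k$ in $(n-T,n]$. Since $T\ge2$, we may restrict to those $n$ for which $s_0:=t_0+m-T$ also lies in $(n-T,n]$. We work on $B_n\cap E_n$ with $n$ large.

By Lemma 10, the cohorts $t-j$ with $\kappa_jx_{t-j}<x_t$ together contribute at most $S_t/2$ to $S_t$, for every $t>n$. The remaining cohorts are $t-T$ and, if $t\equiv k+m$, also $t-m$. For these we use the third condition in $E_n$ and the uniform version of (5.3). For all $t\equiv k$ with $t\ge t_0$, we get
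$$|Y_{t+T}-\lambda Y_t-\log R_{t,T}|\le K,$$
$$Y_{t+m}\le K+\max\Big\{\lambda Y_{t+m-T}+\log R_{t+m-T,T},\ \ \frac m\alpha Y_t+\log R_{t,m}-\theta\log t\Big\}.$$
Iterating the first inequality gives $|Y_t+\Pi_t-\chi_t|\le K$ for these $t$.

For $t\equiv k$ with $t\ge t_0-T$, put
$$D_t=Y_{t+m}+\Pi_{t+m}-\frac m\alpha\chi_t .$$
By (5.1) and the second inequality, there is a constant $K_0>0$ such that
$$D_t\le K_0+\max\{\lambda D_{t-T},\ H_t-\theta\log t\}\qquad(t\equiv k,\ t\ge t_0). \tag{7.3}$$
By (7.1), $\chi_t\ge(1-\varepsilon_\infty)x_t$ for $t\equiv k$. So the initial value satisfies
$$D_{t_0-T}\le-(\eta'/4-\varepsilon_\infty)x_{s_0}+\Pi_{s_0}+O(\log n).$$

The variables $\Pi_{s_0}$ and $H_t$, $t\ge t_0$, depend only on $\xi_{n+1},\xi_{n+2},\dots$, so they are independent of $B_n$. The laws of $\Pi_{s_0}$ and $H_{t_0}$ do not depend on $n$, and Lemma 8 applies to $H_t$ for $t>n$. Hence, with conditional probability tending to $1$ given $B_n$, the event $E_n$ holds and
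$$D_{t_0-T}\le-2K_0,\qquad H_t-\theta\log t\le-3K_0\quad\text{for all }t\equiv k,\ t\ge t_0 .$$

On this event, (7.3) and $\lambda\ge2$ give $D_t\le-2K_0$ for all such $t$, by induction. Dividing by $e^{\nu t}$ and letting $t\to\infty$ gives $\chi_{t+m}\le(m/\alpha)\chi_t$ for $t\equiv k$. Equality holds by Lemma 6. Therefore
$$Y_s+\Pi_s-\chi_s\le-2K_0\qquad\text{for all large }s\equiv k+m .$$

So (5.5) fails along this class, and hence (1.3) fails. If the share of age $T$ tended to $1$, Lemma 5 would give $S_t\sim q^{T-1}P_{t-T,T}$, which implies (5.5). Thus both conclusions fail on an event of positive probability. ∎
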